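\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{parg}[thm]{}
\newtheorem{setting}[thm]{Setting}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\B}{\mathbf{B}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Bl}{Bl}

\title[Blow-ups of points and Weyl groups]{Fano manifolds, blow-ups of points, and Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E30, 20F55}

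\begin{document}
\begin{abstract}
We study smooth, complex Fano varieties $X$ of any dimension $n\geq 5$ whose fixed prime divisors all become, after standard flips, exceptional divisors of blow-ups of points. We prove the sharp bound $\rho_X\leq n+4$, and show that equality characterizes the Fano model of the blow-up of $\pr^n$ at $n+3$ points, with $n$ even. For an arbitrary Fano manifold, the same bound holds after contracting the fixed divisors of other types. The proof shows that, for large Picard number, the effective cone is spanned by one orbit of a simply laced Weyl group. We also prove $\rho_X\leq n+13$ for a wider class of Mori dream spaces, with no restriction on flips or singularities.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}
\noindent Let $X$ be a smooth, complex Fano variety of dimension $n$. The maximal value of its Picard number $\rho_X$ is unknown for $n\geq 5$. It is expected that $\rho_X\leq 9n/2$, the value for a product of del Pezzo surfaces of degree one (see \cite[Rem.~12]{AN}). This holds for $n\leq 4$ (see \cite{C24}), for toric varieties \cite{C06}, and in pseudoindex at least two, by the recent proof of the generalized Mukai conjecture \cite{OAI}.

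Flips are one source of large Picard numbers. If $X$ has an elementary contraction sending a divisor to a point, and $n\geq 3$, then $\rho_X\leq 3$ (see \cite{BCW,Fuj} and references therein). If we allow flips before the contraction, there is no bound independent of $n$. Indeed, for $n$ even, the blow-up of $\pr^n$ at $n+3$ points in general linear position is isomorphic in codimension one to a Fano manifold, its \emph{Fano model}, which has $\rho=n+4$ \cite{Bau,Muk,AC}.

In dimension $4$, Casagrande \cite{C17} proved that $\rho_X\leq 12$ if some fixed prime divisor of $X$ comes, up to flips, from the blow-up of a point, and that $\rho_X\leq 11$ if all of them do. Both bounds have since been improved to $9$ \cite{C25}. These proofs depend on Kawamata's description of $4$-dimensional flips, and on the classification of Fano $3$-folds.

In this paper we solve the second of these two problems in every dimension, for standard flips. We say that a fixed prime divisor $E\subset X$ is \emph{of point type} if there is a sequence of standard flips $X\dasharrow X'$ (Def.~\ref{standard}) such that $X'$ is the blow-up of a smooth projective variety at a point, with exceptional divisor the transform of $E$. For $n=4$ this is exactly the type $(3,0)^{sm}$ of \cite{C17}, and for $n=2$ every fixed curve is of point type.

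\begin{thm}\label{main}
Let $X$ be a smooth Fano variety of dimension $n\geq 5$, all of whose fixed prime divisors are of point type. Then $\rho_X\leq n+4$.

Equality holds if and only if $n$ is even and $X$ is the Fano model of the blow-up of $\pr^n$ at $n+3$ points in general linear position.
\end{thm}

\noindent The extremal varieties are those parametrizing the $(\frac n2-1)$-planes in a smooth intersection of two quadrics in $\pr^{n+2}$ (see \cite{AC}), so we also obtain an intrinsic characterization of them.

The bound comes from a result on arbitrary Fano manifolds. Starting from $X$, let us contract (after flips) one fixed prime divisor at a time, only using divisors whose transform in $X$ is not of point type. When this is no longer possible, we have reached a variety $Y$ as in the next statement.

\begin{thm}\label{general}
Let $X$ be a smooth Fano variety of dimension $n\geq 2$, and $X\dasharrow Y$ a birational rational contraction with $Y$ $\Q$-factorial. Suppose that every fixed prime divisor of $Y$ is the transform of a divisor of point type of $X$. Then
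$$\rho_Y\leq\max\{n+4,9\}.$$
If moreover $\rho_Y\geq n+3$, then $\Eff(Y)$ is the cone over the convex hull of the orbit of a fundamental weight, for an irreducible Weyl group of type $A$, $D$, or $E$ and of rank $\rho_Y-1$.
\end{thm}

With a slightly larger constant, we can drop the assumptions on flips, on singularities, and on the canonical divisor. We call a fixed prime divisor \emph{isolated} if, after arbitrary flips, it can be contracted to a point lying outside the stable base locus of every effective divisor (Def.~\ref{isolated}). Divisors of point type in a Fano manifold are isolated (Prop.~\ref{pointfree}).

\begin{thm}\label{mds}
Let $X$ be a Mori dream space of dimension $n$, all of whose fixed prime divisors are isolated. Then $\rho_X\leq n+13$.
\end{thm}

These results do not prove the bound $9n/2$ in general, because they give no control on the number of fixed divisors of other types. For the same reason, they do not bound $\rho_X$ when $X$ is only assumed to have one divisor of point type.

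\medskip

The proofs use no classification of flips or of fibers. In section \ref{prel} we show that if all fixed prime divisors are isolated, then every face of $\Eff(X)$ of dimension at most $\rho_X-n$ is simplicial and spanned by fixed divisors.

In section \ref{moving} we deform $X$ by moving the blown-up points. Since the effective cone is constant in families of Fano manifolds \cite{dFH}, exchanging two points gives a reflection which preserves $\Eff(X)$. Thus, for large $\rho_X$, a section of $\Eff(X)$ is a polytope with a mirror through the midpoint of each edge, whose faces of low dimension are simplices. In section \ref{weyl} we see that, apart from type $E$, only the demihypercube can occur when $\rho_X\geq n+4$, and we recover $\pr^n$ from it. The action of Weyl groups on blow-ups of projective spaces is classical, and goes back to Coble (see \cite{DO,Muk}); here we go in the opposite direction, from the group to the variety.

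Section \ref{secmds} contains the proof of Th.~\ref{mds}. It combines the idea of lifting contractions of fiber type, from \cite[\S 4.2]{C17}, with a count of faces. The use of such counts to bound Picard numbers is due to Nikulin \cite{Nik}, and ours is modelled on the one of Potyagailo and Vinberg for right-angled hyperbolic polytopes \cite{PV}. We conclude with examples in section \ref{examples}.

\section{Notations and preliminaries}\label{prel}
\subsection{Mori dream spaces}
We work over $\C$, and follow the terminology of \cite{HK} and \cite[\S 2]{C17}. Mori dream spaces are normal, projective, and $\Q$-factorial; Fano manifolds are Mori dream spaces \cite{BCHM}. Divisors have rational coefficients, and $\B(D)$ is the stable base locus of $D$.

Let $X$ be a Mori dream space. A SQM of $X$ is a birational map to a normal, $\Q$-factorial, projective variety which is an isomorphism in codimension one. We identify divisors and their classes on all SQM's of $X$. A \emph{rational contraction} is a SQM followed by a surjective morphism with connected fibers onto a normal projective variety. Rational contractions are the maps defined by the section rings of movable divisors. If the target is $\Q$-factorial, it is again a Mori dream space; this applies to elementary rational contractions which are divisorial or of fiber type.

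The cones $\Mov(X)\subseteq\Eff(X)\subset\Nu(X)$ are rational polyhedral. A prime divisor is \emph{fixed} if it is not movable; then it is the only effective divisor in its class, and it is the exceptional divisor of an elementary divisorial rational contraction. For an effective divisor $D$ and a prime divisor $E$, let $\sigma_E(D)$ be the least coefficient of $E$ in an effective divisor numerically equivalent to $D$. Then
$$D\equiv P+\sum_{E\text{ fixed}}\sigma_E(D)E,$$
where $P$ is movable, and is called the \emph{movable part} of $D$.

\subsection{Isolated fixed divisors}
\begin{definition}\label{isolated}
A point $p$ of a Mori dream space $Y$ is \emph{free} if $p\notin\B(D)$ for every effective divisor $D$ on $Y$.

A fixed prime divisor $E\subset X$ is \emph{isolated} if there are a SQM $X\dasharrow X'$ and an elementary divisorial contraction $f\colon X'\to X_E$ sending $E$ to a free point $p_E$.
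\end{definition}

\begin{remark}\label{free}
A rational contraction $g$ of $Y$ is regular at every free point $p$. If $g$ is birational, then it is an isomorphism near $p$. Indeed, let $H$ be a movable divisor defining $g$; we have $p\notin\B(H)$. If $H$ is big, then also $p\notin\B(H-A)$ for a small ample divisor $A$, so a multiple of $H$ embeds a neighbourhood of $p$.
\end{remark}

If $E$ is isolated, then $\Nu(X)=f^*\Nu(X_E)\oplus\R[E]$. We define $C_E\in\N(X)$ as the class which vanishes on the first summand and satisfies $E\cdot C_E=-1$. For every divisor $D$ we have
$$D=f^*f_*D-(D\cdot C_E)E.$$
In particular, if $D\neq E$ is prime, then $D\cdot C_E\geq 0$, with equality if and only if $p_E\notin f(D)$. If $X$ is smooth and $E$ is of point type, then $C_E$ takes integral values on $\Pic(X)$, and $-K_X\cdot C_E=n-1$.

\begin{lemma}\label{basic}
Let $E,E'\subset X$ be distinct isolated fixed prime divisors, and $D$ an effective divisor with movable part $P$.
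\begin{enumerate}[(1)]
\item $\sigma_E(D)=\max\{0,-D\cdot C_E\}$.
\item If $\sigma_E(D)>0$, then $P\cdot C_E=0$.
\item $E'\cdot C_E=0$ if and only if $E\cdot C_{E'}=0$. In this case we call $E$ and $E'$ \emph{adjacent}.
\item If $E$ and $E'$ are not adjacent, then $E'+(E'\cdot C_E)E$ is movable, and $(E'\cdot C_E)(E\cdot C_{E'})\geq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The formula above gives the inequality $\geq$ in (1). Choose an effective $G\equiv f_*D$ not passing through $p_E$, and set $D':=f^*G-(D\cdot C_E)E\equiv D$. If $D\cdot C_E\leq 0$, then $D'$ is effective and has the required coefficient. Otherwise, a convex combination of $D$ and $D'$ is effective and does not contain $E$. This shows (1). For (2), apply (1) to the equality $\sigma_E(P+\sigma_E(D)E)=\sigma_E(D)$.

If $E'\cdot C_E=0$, then $E'=f^*f_*E'$, so $f_*E'$ is fixed. Hence $E'+E$ is the only effective divisor in its class, $\sigma_{E'}(E'+E)=1$, and (1) yields $E\cdot C_{E'}=0$. This shows (3).

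If $E'\cdot C_E>0$, then $f(E')$ contains $p_E$. An effective divisor equivalent to $f_*E'$ and missing $p_E$ pulls back to a divisor containing neither $E$ nor $E'$. Thus $f^*f_*E'=E'+(E'\cdot C_E)E$ is movable. Its intersection with $C_{E'}$ is non-negative, and we get (4).
\end{proof}

\begin{lemma}\label{square}
Let $E_1,\dotsc,E_4$ be distinct isolated fixed prime divisors, such that the non-adjacent pairs among them are exactly $\{E_1,E_3\}$ and $\{E_2,E_4\}$. Then $E_1+E_3$ is not big.
\end{lemma}
\begin{proof}
Set $\gamma:=C_{E_2}+(E_4\cdot C_{E_2})C_{E_4}$. We have $E_4\cdot\gamma=0$, and $E_2\cdot\gamma\geq 0$ by Lemma \ref{basic}(4); thus $\gamma$ is non-negative on every prime divisor. Each $C_{E_i}$ is non-zero and non-negative on $\Mov(X)$, hence positive on ample classes, so $\gamma\neq 0$. Finally $(E_1+E_3)\cdot\gamma=0$.
\end{proof}

\begin{lemma}\label{descent}
Let $g\colon X\dasharrow Z$ be a rational contraction with $Z$ $\Q$-factorial, $G\subset Z$ a fixed prime divisor, and $E\subset X$ a prime divisor dominating $G$. Then $E$ is fixed, and if $E$ is isolated, so is $G$.
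\end{lemma}
\begin{proof}
We can assume that $g$ is regular. Let $h\colon Z\dasharrow Z_0$ be an elementary divisorial rational contraction of $G$, and $H$ the pull-back to $Z$ of an ample divisor on $Z_0$. Then $\sigma_G(H+G)=1$, hence $\sigma_E(g^*(H+G))>0$ and $E$ is fixed.

The movable part $P$ of $g^*(H+G)$ defines the map $h\circ g$. If $E$ is isolated, then $P\cdot C_E=0$, so $h\circ g$ factors through a rational contraction $X_E\dasharrow Z_0$, regular at $p_E$. Therefore $h$ contracts $G$ to the image $z$ of $p_E$. If $z$ were in the stable base locus of an effective divisor, then $p_E$ would be in the stable base locus of its pull-back. Thus $z$ is free.
\end{proof}

\subsection{Faces of the effective cone}
A face $\tau$ of $\Eff(X)$ is \emph{fixed} if $\tau\cap\Mov(X)=\{0\}$. We denote by $\kappa(\tau)$ the Iitaka dimension of any divisor with class in the relative interior of $\tau$.

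\begin{lemma}\label{faces}
Let $X$ be a Mori dream space of dimension $n$, all of whose fixed prime divisors are isolated.
\begin{enumerate}[(1)]
\item The fixed faces of $\Eff(X)$ are the cones spanned by sets of pairwise adjacent fixed prime divisors. They are simplicial.
\item If $P\not\equiv 0$ is movable and $P\cdot C_E=0$, then every face containing $[P]$ contains $[E]$.
\item Every non-fixed face has a movable class in its relative interior.
\item If $\tau\subsetneq\tau'$ are non-fixed faces, then $1\leq\kappa(\tau)<\kappa(\tau')$.
\item Every face of dimension at most $\rho_X-n$ is fixed.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $E_1,\dotsc,E_r$ be pairwise adjacent. Intersecting with the $C_{E_i}$'s, we see that their classes are linearly independent. By Lemma \ref{basic}(1), any effective $\sum a_iE_i$ is the only effective divisor in its class, so the $E_i$'s span a fixed face. Conversely, the rays of a fixed face are spanned by fixed prime divisors, which are pairwise adjacent by Lemma \ref{basic}(4).

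(2) The divisor $P$ is the pull-back of a divisor on $X_E$ of positive Iitaka dimension. Some member of a multiple of this divisor passes through $p_E$, so $[P-\varepsilon E]\in\Eff(X)$ for some $\varepsilon>0$.

(3) Let $D$ be in the relative interior of the face. Its movable part $P$ is non-zero. By (2) and Lemma \ref{basic}(2), every face containing $[P]$ contains $[D]$.

(4) Let $Q$ and $P$ be movable divisors in the relative interiors of $\tau$ and $\tau'$. Up to a SQM, $Q$ is the pull-back of an ample divisor under a contraction $g\colon X\to Z$, and $\dim Z=\kappa(\tau)\geq 1$. Since $[mP-Q]\in\Eff(X)$ for $m\gg0$, the field generated by ratios of sections of multiples of $P$ contains $\C(Z)$. Suppose that $\kappa(\tau')=\kappa(\tau)$. Then the two fields coincide, because $\C(Z)$ is algebraically closed in $\C(X)$. Take $D_1,D_2\in|mP|$ without common components. The divisor $D_1-D_2$ is a pull-back from $Z$, so $D_1$ does not dominate $Z$. This gives $[P]\in\tau$, a contradiction.

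(5) A non-fixed face $\tau$ is joined to $\Eff(X)$ by a chain of $\rho_X-\dim\tau$ strict inclusions of faces. By (4), $\rho_X-\dim\tau\leq n-1$.
\end{proof}

\section{Moving the blown-up points}\label{moving}
\noindent In this section we show that divisors of point type in a Fano manifold behave like blow-ups of general points. We make no assumption on the other fixed divisors.

\begin{definition}\label{standard}
Let $V$ be a smooth projective variety, and $L\subset V$ a $\pr^a$-bundle over a smooth projective base, whose normal bundle restricts to $\ol_{\pr^a}(-1)^{\oplus(b+1)}$ on the fibers, with $a,b\geq 1$. The exceptional divisor of $\Bl_LV$ is a $\pr^a\times\pr^b$-bundle, and can be blown down along the factor $\pr^a$ to a manifold $V^+$. If $V^+$ is projective, we call $V\dasharrow V^+$ a \emph{standard flip}. We allow $L$ to be a disjoint union of such bundles. The inverse of a standard flip is a standard flip.
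\end{definition}

All the manifolds in this section are rationally connected. Hence their small deformations are projective, and $\Nu=H^2(\,\cdot\,,\R)$ is locally constant in families.

\begin{lemma}\label{deform}
Let $V\dasharrow V^+$ be a standard flip of rationally connected manifolds. Every small deformation $V_t$ of $V$ induces a deformation $V_t^+$ of $V^+$, with standard flips $V_t\dasharrow V_t^+$ compatible with the identifications of the spaces $\Nu$.
\end{lemma}
\begin{proof}
The normal bundle of $L$ has no cohomology on the fibers $\pr^a$, so it has no cohomology on $L$. By Kodaira's stability theorems \cite{Kod}, both $L$ and its structure of projective bundle deform with $V$. The bundle $\ol_{\pr^a}(-1)^{\oplus(b+1)}$ is rigid, so the normal bundle on the fibers does not change. We blow up the total space of the deformation along the family of the $L_t$'s, and blow down in the other direction by the criterion of Fujiki and Nakano \cite{FN}. This gives the smooth family $V_t^+$. The two total spaces are isomorphic in codimension one, which gives the compatibility.
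\end{proof}

Similarly, a small deformation of the blow-up of a point is again the blow-up of a point \cite{Kod}. We also need the following.

\begin{thm}[\cite{dFH}, Th.~6.8 and the discussion preceding it]\label{constant}
The cones $\Eff$ and $\Mov$ are locally constant in smooth families of Fano varieties.
\end{thm}

\noindent This is stated in \cite{dFH} for algebraic families over a curve. It applies to small analytic deformations, since these are pulled back from the Hilbert scheme of a pluri-anticanonical embedding.

\begin{parg}\label{move}
Let $X$ be a Fano manifold and $E\subset X$ a divisor of point type, with standard flips $X\dasharrow\Bl_{p_E}X_E$. For $q\in X_E$ close to $p_E$, the variety $\Bl_qX_E$ is a small deformation of $\Bl_{p_E}X_E$. By Lemma \ref{deform}, it is a SQM of a small deformation $X_q$ of $X$, which is again Fano. Let $e$ denote the class of the exceptional divisor. By Th.~\ref{constant}, the cones
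$$\Mov(\Bl_qX_E)\subseteq\Eff(\Bl_qX_E)\subset\Nu(X_E)\oplus\R e$$
do not depend on $q$, for $q$ in an analytic neighbourhood of $p_E$.
\end{parg}

\begin{proposition}\label{pointfree}
In a Fano manifold, every fixed prime divisor of point type is isolated.
\end{proposition}
\begin{proof}
It is enough to show that $p_E\notin\B(G)$ for every prime divisor $G\subset X_E$. If $G$ is fixed, then the class $[G]-e$ is effective on $\Bl_qX_E$ exactly when $q\in G$. If $G$ is movable, then its pull-back to $\Bl_qX_E$ is movable exactly when $q\notin\B(G)$. In both cases we conclude by \ref{move}, comparing $p_E$ with a nearby general point.
\end{proof}

\begin{proposition}\label{reflection}
Let $X$ be a Fano manifold, and $E_1,E_2\subset X$ adjacent fixed prime divisors of point type. The reflection
$$s_{E_1,E_2}(D):=D+\bigl(D\cdot(C_{E_1}-C_{E_2})\bigr)(E_1-E_2)$$
of $\Nu(X)$ exchanges $[E_1]$ and $[E_2]$, fixes $[K_X]$, and preserves $\Pic(X)$ and $\Eff(X)$.
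\end{proposition}
\begin{proof}
Only the statement on $\Eff(X)$ needs a proof. Write $X_i:=X_{E_i}$ and $p_i:=p_{E_i}$.

\begin{parg}
We first contract both divisors. The image of $E_2$ in $X_1$ is fixed; let $X_1\dasharrow Z$ be an elementary divisorial rational contraction of it. The pull-back $H$ to $X$ of an ample divisor on $Z$ is movable and satisfies $\sigma_{E_2}(H+E_2)=1$, so $H\cdot C_{E_2}=0$. Hence $X_2\dasharrow Z$ is a rational contraction too.

By Prop.~\ref{pointfree} and Rem.~\ref{free}, $X_i\dasharrow Z$ is an isomorphism near $p_i$. Thus the image $z_i$ of $p_i$ is a smooth point of $Z$, and the valuation given by $E_i$ is the multiplicity at $z_i$. In particular $z_1\neq z_2$, and $\Bl_{z_1,z_2}Z$ is a SQM of $X$.

For distinct smooth points $q_1,q_2\in Z$, set
$$\mathcal{E}(q_1,q_2):=\Eff(\Bl_{q_1,q_2}Z)\subset\Nu(Z)\oplus\R e_1\oplus\R e_2.$$
On this space $s_{E_1,E_2}$ exchanges $e_1$ and $e_2$, and is the identity on $\Nu(Z)$. By semicontinuity of $h^0$, the cone $\mathcal{E}(q_1,q_2)$ is constant outside a countable union $\Sigma$ of proper closed subsets of $Z\times Z$. We can take $\Sigma$ symmetric, so this constant cone is invariant under $s_{E_1,E_2}$. It remains to find $(q_1,q_2)\notin\Sigma$ with $\mathcal{E}(q_1,q_2)=\mathcal{E}(z_1,z_2)$.
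\end{parg}

\begin{parg}
We move the two points one at a time. Choose $q_1$ close to $z_1$, such that $\{q_1\}\times Z$ is contained in none of the closed subsets forming $\Sigma$. By \ref{move}, $\Bl_{q_1,z_2}Z$ is a SQM of a small deformation $\widetilde X$ of $X$, and $\mathcal{E}(q_1,z_2)=\mathcal{E}(z_1,z_2)$.

Now apply Lemma \ref{deform} to the flips $X\dasharrow\Bl_{p_2}X_2$. We get standard flips $\widetilde X\dasharrow\Bl_p\widetilde X_2$, where the exceptional divisor has class $e_2$, and hence corresponds to the exceptional divisor over $z_2$. Thus $\Bl_{q_1}Z$ is a SQM of $\widetilde X_2$. Since $\widetilde X$ is Fano, $p$ is free, so this SQM identifies a neighbourhood of $p$ with one of $z_2$. Applying \ref{move} to $\widetilde X$, we get $\mathcal{E}(q_1,q_2)=\mathcal{E}(q_1,z_2)$ for all $q_2$ close to $z_2$. For a very general such $q_2$ we have $(q_1,q_2)\notin\Sigma$.\qedhere
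\end{parg}
\end{proof}

\section{The Weyl group and the bound on the Picard number}\label{weyl}
\noindent In this section we prove Theorems \ref{general} and \ref{main}.

\begin{setting}\label{set}
Let $X\dasharrow Y$ be as in Th.~\ref{general}, with $\rho_Y\geq n+3$, and set $m:=\rho_Y-1$. By Prop.~\ref{pointfree} and Lemma \ref{descent}, all fixed prime divisors of $Y$ are isolated. By Lemma \ref{faces}, the faces of $\Eff(Y)$ of dimension at most $3$ are fixed and simplicial. In particular the rays of $\Eff(Y)$ correspond to the fixed prime divisors, and its $2$-dimensional faces to the adjacent pairs.
\end{setting}

\subsection{The effective cone}
\begin{parg}[The group $W$]\label{group}
Let $S$ be the set of prime divisors contracted by $X\dasharrow Y$. Then $\Nu(Y)$ is the quotient of $\Nu(X)$ by the span of $S$, and $\Eff(Y)$ is the image of $\Eff(X)$. Let $\Lambda\subset\Nu(Y)$ be the image of the lattice $\Pic(X)$.

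Consider two adjacent fixed prime divisors of $Y$, and their transforms $E,E'\subset X$. The divisor $E+E'+\sum_{G\in S}G$ is the only effective divisor in its class. By Lemma \ref{basic}(1), $E$ and $E'$ are adjacent, and $C_E$, $C_{E'}$ vanish on $S$. Therefore $s_{E,E'}$ descends to a reflection of $\Nu(Y)$, which preserves $\Lambda$ and $\Eff(Y)$. From now on we use the same letter for a fixed prime divisor of $Y$ and for its transform.

Let $W$ be the group generated by these reflections. Since $E\cdot C_E=-1$, the classes $[E]$ are the primitive generators in $\Lambda$ of the rays of $\Eff(Y)$. Hence $W$ permutes them, and $W$ is finite. The graph of a polytope is connected, so the action on the $[E]$'s is transitive. By averaging, we find a $W$-invariant scalar product, and a $W$-invariant rational linear form equal to $1$ on every $[E]$.

Thus the classes $[E]$ are the vertices of a polytope $\Pi$ of dimension $m$, and $\Eff(Y)$ is the cone over $\Pi$. We take the barycenter $b$ of the vertices as origin of the affine span of $\Pi$. There $W$ acts as a finite reflection group, generated by the orthogonal reflections which exchange the endpoints of the edges. It has rank $m$, because the directions of the edges span.
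\end{parg}

\begin{proposition}\label{ADE}
In Setting \ref{set}, $W$ is irreducible of type $A$, $D$, or $E$, and the vertices of $\Pi$ form the orbit of a multiple of a fundamental weight.
\end{proposition}
\begin{proof}
Choose a vertex $v$, and simple roots for which $v$ is dominant. For every set $I$ of simple roots, the convex hull $\Pi_I$ of $W_Iv$ is a face of $\Pi$: it is where the sum of the fundamental weights outside $I$ attains its maximum.

If two simple roots $\alpha,\beta$ are not orthogonal to $v$, then $\Pi_{\{\alpha,\beta\}}$ is a polygon with at least four sides. This is impossible, as all $2$-dimensional faces of $\Pi$ are triangles. So $v$ is a multiple of a fundamental weight $\omega_\alpha$. Since its orbit spans, $W$ is irreducible.

If $E,E',E''$ are the vertices of a triangular face, then $s_{E,E'}$ fixes $[E'']$, and hence conjugates $s_{E,E''}$ to $s_{E',E''}$. Any two edges of $\Pi$ are joined by a chain of $2$-dimensional faces, so $W$ is generated by a single conjugacy class of reflections. Since $W$ also preserves a lattice, it is simply laced.
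\end{proof}

\begin{proposition}\label{demicube}
In Setting \ref{set}, suppose that $\rho_Y\geq n+4$. Then one of the following holds:
\begin{enumerate}[$(i)$]
\item $W$ is of type $E$, and $\rho_Y\leq 9$;
\item $\Pi$ is a demihypercube, and $\rho_Y=n+4$.
\end{enumerate}
\end{proposition}
\begin{proof}
We keep the notation of the previous proof. By Lemma \ref{faces}, the $3$-dimensional faces of $\Pi$ are now simplices too. If $\alpha$ had two neighbours $\beta,\beta'$ in the Dynkin diagram, then $\Pi_{\{\beta,\alpha,\beta'\}}$ would be an octahedron. So $\alpha$ is an end node. If $W$ is not of type $E$, it follows that $\Pi$ is a simplex, a cross-polytope, or a demihypercube, of dimension $m\geq 5$.

If $\Pi$ is a simplex, then all fixed prime divisors are pairwise adjacent, and $\Eff(Y)$ itself is a fixed face. This is absurd.

If $\Pi$ is a cross-polytope, take two pairs $\{E_1,E_3\}$ and $\{E_2,E_4\}$ of opposite vertices. Then $[E_1+E_3]=2b$ is big, against Lemma \ref{square}.

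Hence $\Pi$ is a demihypercube. The subdiagram $D_4$ gives a $4$-dimensional face of $\Pi$ with $8$ vertices. The cone over it is a $5$-dimensional face of $\Eff(Y)$ which is not simplicial, hence not fixed. Lemma \ref{faces}(5) yields $\rho_Y-n\leq 4$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{general}]
Combine Propositions \ref{ADE} and \ref{demicube}.
\end{proof}

\subsection{The case of equality}
We now take $Y=X$.

\begin{lemma}\label{five}
In Setting \ref{set}, if $Y=X$ and $n=5$, then $W$ is not of type $E_8$.
\end{lemma}
\begin{proof}
Suppose otherwise, and normalize the scalar product so that the edges of $\Pi$ have squared length $2$. The edge vectors are then the roots, so the root lattice is contained in $\Pic(X)$. The vertex $v=[E]-b$ is a fundamental weight. For $E_8$ this implies that $v$ lies in the root lattice, so $b\in\Pic(X)$ and $(v,v)$ is even.

The affine function $x\mapsto(v-x,v)-1$ takes the value $-1$ at $v$, and vanishes at the neighbours of $v$. Hence it coincides with $C_E$, and $b\cdot C_E=(v,v)-1$ is odd. Since $[K_X]$ is $W$-invariant, it is proportional to $b$, and $-K_X\cdot C_E=4$ gives
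$$\bigl((v,v)-1\bigr)(-K_X)=4b.$$
Thus $-K_X$ is divisible by $4$ in $\Pic(X)$. But a Fano $n$-fold of index greater than $n/2+1$ has Picard number one \cite{Wis}, a contradiction.
\end{proof}

\begin{lemma}\label{recover}
In Setting \ref{set}, suppose that $Y=X$, that $\rho_X=n+4$, and that $\Pi$ is a demihypercube. Then $X$ is a SQM of the blow-up of $\pr^n$ at $n+3$ points in general linear position.
\end{lemma}
\begin{proof}
We can choose coordinates on $\Nu(X)\cong\R\oplus\R^{n+3}$ in which the fixed prime divisors are
$$[E_I]=(1,\chi_I),\qquad I\subseteq\{1,\dotsc,n+3\},\ |I|\text{ odd},$$
where $\chi_I\in\{0,1\}^{n+3}$ is the characteristic vector of $I$. The divisors $E_I$ and $E_J$ are adjacent exactly when $\chi_I$ and $\chi_J$ differ in two entries. Write $E_i:=E_{\{i\}}$ and $H:=(n+1,1,\dotsc,1)$. For every $J$ with $|J|=3$, we have
$$H=E_J+\sum_{l\notin J}E_l\quad\text{in }\Pic(X).$$
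Choosing $J\ni i$, we see that $H\cdot C_{E_i}=0$ for every $i$.

For $j=1,\dotsc,n+1$, let $x_j\in H^0(X,H)$ be a section with the divisor above, for $J=\{j,n+2,n+3\}$. For $l\leq n+1$, the section $x_j$ vanishes along $E_l$ if and only if $l\neq j$. Hence $x_1,\dotsc,x_{n+1}$ are linearly independent. They have no common divisor of zeros, so $H$ is movable.

Let us view $H$ as a line bundle on the smooth variety $X_{E_{n+1}}$, and set $p:=p_{E_{n+1}}$. All coordinates are non-negative on $\Eff(X)$, so the class $dH-\mu E_{n+1}$ can be effective only if $\mu\leq d$. In other words, a non-zero section of $dH$ has multiplicity at most $d$ at $p$. Therefore
$$h^0(X,dH)\leq\binom{n+d}{n}\quad\text{for every }d\geq 0.$$
The sections $x_1,\dotsc,x_n$ vanish at $p$, while $x_{n+1}$ does not. By the case $d=1$, no non-zero linear combination of $x_1,\dotsc,x_n$ is singular at $p$. So the functions $x_j/x_{n+1}$, for $j\leq n$, are local coordinates at $p$, and $x_1,\dotsc,x_{n+1}$ are algebraically independent. Comparing dimensions, we get
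$$\bigoplus_{d\geq 0}H^0(X,dH)=\C[x_1,\dotsc,x_{n+1}].$$

Thus $H$ defines a birational rational contraction $X\dasharrow\pr^n$. It factors through each $X_{E_i}$, and $X_{E_i}\dasharrow\pr^n$ is an isomorphism near $p_{E_i}$ by Rem.~\ref{free}. Hence $E_i$ corresponds to the blow-up of a point $z_i\in\pr^n$, and these points are distinct. Since $\rho_X=n+4$, no other divisor is contracted, so $X$ is a SQM of $\Bl_{z_1,\dotsc,z_{n+3}}\pr^n$.

Finally, $z_1,\dotsc,z_{n+1}$ are the coordinate points for $x_1,\dotsc,x_{n+1}$. The same argument applies to any $n+1$ indices, so the points are in general linear position.
\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
The bound is Th.~\ref{general} with $Y=X$. Suppose that $\rho_X=n+4$. Then $W$ has rank $n+3\geq 8$, so it is not of type $E$, by Lemma \ref{five}. By Prop.~\ref{demicube} and Lemma \ref{recover}, $X$ is a SQM of the blow-up of $\pr^n$ at $n+3$ points in general linear position.

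The Mori chamber decomposition of this blow-up is known \cite{Bau,Muk} (see \cite[Th.~3.4]{AM}). For $n$ odd the anticanonical class lies on a wall, so no SQM is Fano. Hence $n$ is even, and $X$ is the Fano model. The converse is Example \ref{ex1}.
\end{proof}

\section{Mori dream spaces with isolated fixed divisors}\label{secmds}
\noindent In this section $X$ is a Mori dream space of dimension $n\geq 2$, all of whose fixed prime divisors are isolated. To prove Th.~\ref{mds}, we use elementary contractions of fiber type to reduce to the case where every proper face of $\Eff(X)$ has $\kappa\leq 1$.

\subsection{Contractions of fiber type}
\begin{parg}\label{vertical}
Let $\tau$ be a non-fixed face of $\Eff(X)$, and $P$ a movable divisor in its relative interior. Up to a SQM, $P$ defines a contraction $g\colon X\to Z$ with $\dim Z=\kappa(\tau)$. The effective divisors with class in $\tau$ are those which do not dominate $Z$. In particular, a rational function whose divisor of poles has class in $\tau$ is a pull-back from $Z$.
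\end{parg}

\begin{lemma}\label{lifting}
If $\Eff(X)$ has a facet $\tau$ with $\kappa(\tau)\geq 2$, then $X$ has an elementary rational contraction of fiber type onto a variety of dimension $\kappa(\tau)$.
\end{lemma}
\begin{proof}
It is enough to show that $\tau\cap\Mov(X)$ has dimension $\rho_X-1$, for then a general rational class in this cone defines the required contraction.

Take $P$ in the relative interior of $\tau\cap\Mov(X)$. By Lemma \ref{faces}(3), $P$ is also in the relative interior of $\tau$. By Lemma \ref{basic}(1), $\Mov(X)$ is cut out in $\Eff(X)$ by the inequalities $C_E\geq 0$. So we are done if $P\cdot C_E>0$ for every fixed prime divisor $E$.

Suppose that $P\cdot C_E=0$; then $C_E$ vanishes on all of $\tau\cap\Mov(X)$. Let $g\colon X\to Z$ be as in \ref{vertical}. It factors through $X_E$, so $g(E)$ is a point $z$ by Rem.~\ref{free}. Consider the members through $z$ of a very ample linear system on $Z$ which pulls back to $|rP|$. Their pull-backs have a fixed part $N$, supported on $g^{-1}(z)$ and containing $E$, and $[rP-N]\in\tau\cap\Mov(X)$.

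Since $\dim Z\geq 2$, no non-constant function on $Z$ has poles only at $z$. By \ref{vertical}, $N$ supports no non-zero movable divisor. Therefore its components are fixed and pairwise adjacent. This gives $(rP-N)\cdot C_E=-N\cdot C_E>0$, a contradiction.
\end{proof}

\subsection{Counting fixed divisors}
\begin{setting}\label{last}
We assume in addition that every proper face of $\Eff(X)$ has $\kappa\leq 1$, and that $m:=\rho_X-1\geq 2$. Let $\Pi$ be an $m$-dimensional polytope such that $\Eff(X)$ is the cone over $\Pi$.
\end{setting}

\begin{parg}[The facets of $\Pi$]\label{cusps}
By Lemma \ref{faces}(4), a proper non-fixed face $\tau$ of $\Eff(X)$ is a facet. In particular the vertices of $\Pi$ are the fixed prime divisors, and its faces of codimension at least two are simplices.

Such a $\tau$ is spanned by the components of the fibers of a contraction $g\colon X\to\pr^1$, as in \ref{vertical}. An effective divisor contained in fibers supports a non-zero movable divisor if and only if it contains the support of a whole fiber. So the components of reducible fibers are fixed, and two of them are adjacent unless they form the support of a fiber. By Lemma \ref{faces}(1), the components of a fiber cannot be pairwise adjacent. Hence every reducible fiber has exactly two components.

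The only relations among these components come from the equivalence of the fibers. Thus $\tau$ gives a facet of $\Pi$ which is a cross-polytope, with $m-1$ pairs of opposite vertices. We call it a \emph{cusp}. All other facets are simplices with pairwise adjacent vertices. Let us call two vertices \emph{neighbours} if the divisors are adjacent. We will use two facts.
\begin{enumerate}[(a)]
\item A common neighbour of two opposite vertices of a cusp lies in the cusp. This follows from Lemma \ref{faces}(2), applied to the fiber.
\item If two distinct vertices are neither neighbours nor opposite in a cusp, then their common neighbours are pairwise adjacent. Otherwise, by Lemma \ref{square}, the two vertices would lie in a facet, and this facet could only be a cusp in which they are opposite.
\end{enumerate}
\end{parg}

\begin{lemma}\label{count}
In Setting \ref{last}, $\Pi$ has at least $m(m+1)/2$ vertices.
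\end{lemma}
\begin{proof}
This is clear for $m=2$. Let $m\geq 3$, and let $v$ be the vertex given by a fixed prime divisor $E$. By Lemma \ref{descent}, $X_E$ is again as in Setting \ref{last}. Its fixed prime divisors do not contain $p_E$, so they give neighbours of $v$. By induction, $v$ has at least $m(m-1)/2$ neighbours. It remains to find $m-1$ vertices, different from $v$, which are not neighbours of $v$.

Let $F$ be a facet containing $v$. If $F$ is a cusp, let $w_F$ be its vertex opposite to $v$. Otherwise, let $R$ be the set of the other $m-1$ vertices of $F$, and $F'$ the second facet containing $R$; note that $v\notin F'$. If $F'$ is a cusp, then by \ref{cusps}(a) the $m-1$ vertices opposite to those of $R$ are not neighbours of $v$, and we are done. So we can assume that $F'$ is always a simplex, and we let $w_F$ be its vertex outside $R$. It is not a neighbour of $v$, because there cannot be $m+1$ pairwise adjacent vertices.

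Since $v$ lies in at least $m$ facets, it is enough to check that $w:=w_F$ determines $F$. Suppose that $v$ and $w$ are opposite in a cusp. This cusp is unique, and by \ref{cusps}(a) at most $m-2$ common neighbours of $v$ and $w$ are pairwise adjacent. So $F$ is this cusp. Otherwise $F$ is a simplex, and by \ref{cusps}(b) the vertex $v$ and the common neighbours of $v$ and $w$ span a fixed face containing $F$, which must be $F$.
\end{proof}

We recall the inequality of Nikulin and Khovanskii \cite[Th.~10]{Kho}. Suppose that each edge of a polytope of dimension $m$ lies in exactly $m-1$ facets. Then, for $1\leq l<k\leq m/2$, the average number of $l$-dimensional faces of its $k$-dimensional faces is strictly smaller than
$$\binom{m-l}{m-k}\,\frac{\binom{\lfloor m/2\rfloor}{l}+\binom{\lceil m/2\rceil}{l}}{\binom{\lfloor m/2\rfloor}{k}+\binom{\lceil m/2\rceil}{k}}.$$

\begin{proposition}\label{fifteen}
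In Setting \ref{last}, we have $\rho_X\leq 15$.
\end{proposition}
\begin{proof}
Suppose not. After contracting some fixed prime divisors, we can assume that $m=15$. By \ref{cusps}, the inequality above applies to the dual polytope $\Pi^*$. For $l=4$ and $k=5$, the bound is $11\cdot(35+70)/(21+56)=15$.

On the other hand, a $5$-dimensional face of $\Pi^*$ corresponds to $10$ pairwise adjacent fixed prime divisors. Contracting them one at a time, we get a variety as in Setting \ref{last} with Picard number $6$, whose polytope is dual to the given face. By Lemma \ref{count}, every $5$-dimensional face of $\Pi^*$ has at least $15$ facets, a contradiction.
\end{proof}

\begin{proof}[Proof of Th.~\ref{mds}]
The statement is trivial for $n=1$, and we proceed by induction on $n$. Suppose that some facet of $\Eff(X)$ has $\kappa\geq 2$. By Lemma \ref{lifting} there is an elementary rational contraction of fiber type $X\dasharrow Z$, and by Lemma \ref{descent} all fixed prime divisors of $Z$ are isolated. Hence
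$$\rho_X=\rho_Z+1\leq\dim Z+14\leq n+13.$$
Otherwise $\rho_X\leq 15\leq n+13$, by Prop.~\ref{fifteen}.
\end{proof}

\section{Examples}\label{examples}
\begin{example}\label{ex1}
Let $n$ be even, and let $G$ be the Fano model of the blow-up of $\pr^n$ at $n+3$ points in general linear position. It is obtained from the blow-up by a sequence of standard flips, given by varying the weights of rank $2$ parabolic bundles on $\pr^1$ \cite{Bau,Muk} (see \cite[\S 4]{AC}). So the transforms of the $n+3$ exceptional divisors are of point type. By \cite{AC}, $G$ has $2^{n+2}$ fixed prime divisors, and its automorphism group permutes them transitively. Hence they are all of point type.

Since $\rho_G=n+4$, Th.~\ref{main} is sharp in every even dimension, and the best constant in Th.~\ref{mds} is at least $4$ even for large $n$. Here $W$ is of type $D_{n+3}$.
\end{example}

\begin{example}
The value $9$ in Th.~\ref{general} is attained by the del Pezzo surfaces of degree one, and by the Fano model of the blow-up of $\pr^4$ at $8$ general points \cite[Ex.~6.1]{C17}. In both cases every fixed prime divisor is of point type and $\rho>n+4$, so $W$ is of type $E_8$ by Prop.~\ref{demicube}. In particular, the assumption $n\geq 5$ in Th.~\ref{main} cannot be dropped.
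\end{example}

\end{document}
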